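\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{quest}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\vol}{\operatorname{vol}}

\title{Four-manifolds with Kirby links of small volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We measure a closed smooth 4-manifold by the least hyperbolic volume of a link along which its 2-handles can be attached. We prove that a manifold with $b_1=0$ has volume smaller than that of the regular ideal octahedron if and only if it is a 4-dimensional graph manifold plus some complex projective planes. We deduce a classification of these manifolds when the fundamental group is finite. The simply connected ones are sums of copies of $S^2\times S^2$ and $\pm\CP^2$; in particular a homotopy 4-sphere described by a graph link is diffeomorphic to $S^4$. The $K3$ surface has volume at most four octahedra.
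\end{abstract}

\maketitle

\section{Introduction}

A closed smooth 4-manifold is determined by a framed link in a connected sum of copies of $S^2\times S^1$, the link along which its 2-handles are attached. Geometrization tells us how links are organized: graph links come first, followed by hyperbolic links of increasing volume. Nothing comparable is known for 4-manifolds, even simply connected ones. We ask here how much of the first picture passes to the second.

There are answers when the handles follow a prescribed combinatorial pattern. Neumann and Weintraub \cite{NW} identified the closed manifolds obtained by capping a plumbing of spheres with a 4-handle. Martelli \cite{Ma} characterized the manifolds that have a Turaev shadow without vertices. Koda, Martelli and Naoe \cite{KMN} then allowed one vertex in each component of the singular set. Lisca and Parma \cite{LiPa} classified the manifolds with $\chi\leqslant 3$ that have a horizontal decomposition of genus one, where the 2-handles lie on parallel Heegaard tori. Martelli also remarked that shadow-complexity resembles the Gromov norm of 3-manifolds. In this paper we drop the combinatorial pattern and use the Gromov norm itself.

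\begin{defn}
Let $M$ be a closed connected oriented smooth 4-manifold. Take a handle decomposition with one 0-handle and one 4-handle, and let $H$ be the union of the 0- and 1-handles. The attaching circles of the 2-handles form a link $L\subset\partial H$, which we call a \emph{Kirby link} for $M$. The \emph{volume} of $L$ is the sum of the volumes of the hyperbolic pieces in the geometric decomposition of its exterior. The \emph{volume} $\vol(M)$ is the infimum of the volumes of the Kirby links for $M$.
\end{defn}

The volume of $L$ is proportional to the Gromov norm of its exterior. It does not increase under Dehn filling and is subadditive under gluing along tori \cite{Th,So}. It vanishes precisely when $L$ is a \emph{graph link}, that is, when its exterior is a Waldhausen graph manifold. Algebraic links are examples, and the class is closed under cabling and connected sum. A 3-dimensional invariant in a similar spirit is the link volume of \cite{RY}.

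Let $v_8=3.66\ldots$ be the volume of the regular ideal octahedron. Let $c(M)$ be the shadow-complexity of $M$, the least number of vertices of a shadow \cite{Co}. The work of Costantino and Thurston \cite{CT} gives the following.

\begin{prop}\label{shadow:prop}
We have $\vol(M)\leqslant 2v_8\,c(M)$.
\end{prop}

To state our result we recall the blocks of \cite{Ma}.
\begin{itemize}
\item $M_{i_1\cdots i_k}$ is the exterior of a link in $S^1\times S^3$ whose components represent $i_1,\ldots,i_k\in\pi_1(S^1\times S^3)=\Z$.
\item $N_1,N_2,N_3$ are the products of $S^2$ with a disc, an annulus, and a pair-of-pants $P$.
\end{itemize}
Let $\calS_\infty$ be the set of all these blocks. A \emph{graph manifold generated by $\calS_\infty$} is a closed oriented manifold obtained by gluing copies of them along their boundary components, which are all diffeomorphic to $S^2\times S^1$. For $h\in\Z$, the symbol $\#_h\CP^2$ denotes the sum of $|h|$ projective planes, oriented according to the sign of $h$.

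\begin{teo}\label{main:teo}
Let $M$ be a closed oriented 4-manifold with $b_1(M)=0$. The following conditions are equivalent.
\begin{enumerate}
\item $\vol(M)=0$.
\item $\vol(M)<v_8$.
\item $M$ has a Kirby link whose exterior has no hyperbolic piece with more than one cusp.
\item $M=M'\#_h\CP^2$ for some $h\in\Z$ and some graph manifold $M'$ generated by $\calS_\infty$.
\end{enumerate}
\end{teo}

There is no restriction on the number of handles of index 1, 2 or 3, nor on the framings.

When the fundamental group is finite we can list the manifolds. A connected sum of copies of $S^2\times S^2$, $\CP^2$ and $\overline{\CP}{}^2$ is called \emph{standard}; the empty sum is $S^4$. Given a presentation $\calP$ with $g$ generators, let $\calS(\calP)$ be the finite set of manifolds obtained from $\#_g(S^1\times S^3)$ by surgery along the relators, with any framings. Set
$$\calC_n=\langle a\,|\,a^n\rangle,\qquad \calT_{p,q,r}=\langle a,b\,|\,a^p,b^q,(ab)^r\rangle .$$

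\begin{teo}\label{finite:teo}
A closed oriented 4-manifold $M$ with finite fundamental group has $\vol(M)<v_8$ if and only if $M=N\#S$, where $S$ is standard and either
\begin{itemize}
\item $N\in\calS(\calC_n)$ with $n\geqslant1$, or
\item $N\in\calS(\calT_{p,q,r})$ with $p,q,r\geqslant 2$ and $\frac1p+\frac1q+\frac1r>1$.
\end{itemize}
\end{teo}

The groups that occur are thus the finite subgroups of $SO(3)$. In shadow-complexity zero one finds only the cyclic groups of order $2^n$ or $3\cdot 2^n$ and the dihedral 2-groups \cite{Ma}.

\begin{cor}\label{simply:cor}
A closed simply connected 4-manifold is standard if and only if it has a Kirby link of volume smaller than $v_8$. In particular, a homotopy 4-sphere with such a Kirby link is diffeomorphic to $S^4$.
\end{cor}

So every Kirby link of an exotic simply connected manifold has a hyperbolic piece with at least two cusps in its exterior. Corollary \ref{simply:cor} contains the simply connected cases of \cite{NW} and \cite{Ma}, and its proof does not depend on them. It applies for instance to the homotopy sphere defined by an $n$-component link in $S^3$ of volume smaller than $v_8$ with a surgery to $\#_n(S^2\times S^1)$; see \cite{GST} for the relation with the generalized Property R.

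The threshold $v_8$ is within a factor 4 of the best possible. Moreover, logarithmic transforms behave as Dehn fillings do in dimension 3.

\begin{prop}\label{K3:prop}
We have $v_8\leqslant\vol(K3)\leqslant 4v_8$. There are infinitely many pairwise non-diffeomorphic manifolds homeomorphic to $K3$ whose volumes are uniformly bounded.
\end{prop}

Martelli asked for the simplest manifolds with an even intersection form of non-zero signature. Among simply connected manifolds, the least volume at which such a form occurs lies between $v_8$ and $4v_8$. The same holds for the least volume of an exotic copy of a standard manifold, since $K3\#\overline{\CP}{}^2$ is one. We do not determine these values.

\begin{quest}
Is there a non-standard simply connected manifold of volume smaller than $4v_8$?
\end{quest}

The hypothesis $b_1=0$ cannot be removed from Theorem \ref{main:teo}, see Remark \ref{b1:rem}, and we do not classify the manifolds of volume zero with $b_1>0$. Our theorem does not contain that of \cite{KMN}, where hyperbolic pieces of volume $2v_8$ appear.

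\subsection*{Structure of the paper}
Section \ref{graph:section} proves the implication $(4)\Rightarrow(1)$ of Theorem \ref{main:teo} and derives the other statements above from that theorem. It ends with an outline of the remaining proof. Section \ref{plugs:section} introduces plugs and words, and some moves on them. Section \ref{hurwitz:section} contains a lemma on products of Dehn twists of the torus, which is used in Section \ref{closed:section} to simplify closed words. Theorem \ref{main:teo} is proved in Section \ref{proof:section}.

\section{Graph manifolds}\label{graph:section}

All manifolds are smooth, compact and orientable, and corners are tacitly smoothed. The classes of manifolds we consider are invariant under reversal of orientation, so we mostly ignore orientations. A \emph{1-handlebody} is a 4-manifold made of 0- and 1-handles. Two facts are used throughout.
\begin{itemize}
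\item Homotopic links in a 4-manifold are isotopic.
\item Every diffeomorphism between the boundaries of two 1-handlebodies extends to their interiors \cite{LaPo}.
\end{itemize}
A subspace \emph{carries} the fundamental group if its inclusion induces a surjection on $\pi_1$.

\subsection{Tree sums and cyclic manifolds}
Let $A_1,\ldots,A_k$ be connected 4-manifolds. Remove from their interiors some disjoint balls and tubular neighborhoods of loops. Add some copies of $N_3$, and glue all the new boundary components in pairs according to a tree. We call the result a \emph{tree sum} of $A_1,\ldots,A_k$.

A tree sum with a single gluing is either a connected sum, or a \emph{circle sum} of two manifolds $A$ and $C$ along loops $\delta\subset A$ and $\gamma\subset C$. In the second case the gluing map extends to $S^1\times D^3$. The circle sum is therefore produced by a 5-dimensional round handle, which is the union of a 1-handle and a 2-handle. In other words, it is obtained from $A\#C$ by surgery along $\gamma\delta^{\pm1}$.

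An \emph{elementary operation} is a connected sum with $\pm\CP^2$ or a surgery along a loop. Surgery along a trivial loop adds a summand $S^2\times S^2$ or $\CP^2\#\overline{\CP}{}^2$, according to the framing. Summing a standard manifold is thus a sequence of elementary operations.

\begin{defn}
A closed manifold is \emph{cyclic} if it is obtained from $S^1\times S^3$ by elementary operations.
\end{defn}

\begin{lemma}\label{cyclic:lemma}
The cyclic manifolds are those of the form $N\#S$, where $S$ is standard and $N=S^1\times S^3$ or $N\in\calS(\calC_n)$. The simply connected ones are standard.
\end{lemma}
\begin{proof}
Elementary operations add no generators to $\pi_1$. All the surgeries can then be performed at once in $S^1\times S^3$, along powers of the generator $a$. Regard them as 5-dimensional 2-handles. By sliding these handles as in the Euclidean algorithm we make all the loops trivial, except at most one. Finally, $\calS(\calC_1)=\{S^4\}$ because the two handles cancel.
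\end{proof}

\begin{lemma}\label{absorb:lemma}
Let $C$ be cyclic and let the loop $\gamma$ generate $\pi_1(C)$. A circle sum of $A$ and $C$ along $\delta$ and $\gamma$ is obtained from $A$ by summing a standard manifold and, if $\pi_1(C)$ has finite order $n$, by one surgery along $\delta^n$.
\end{lemma}
\begin{proof}
Set aside the standard summand of $C$ and write $\gamma=a^k$. If $C=S^1\times S^3$, then $k=\pm1$ and the circle sum is $A$. Otherwise the circle sum is obtained from $A\#(S^1\times S^3)$ by surgery along $a^n$ and $a^k\delta^{\pm1}$, with $n$ and $k$ coprime.

The inverse of $a^x\delta^y$ is conjugate to $a^{-x}\delta^{-y}$, and
$$a^x\delta^y=a^{x-x'}\,(a^{x'}\delta^{y'})\,\delta^{y-y'}.$$
Handle slides therefore realize the row operations on the $2\times2$ matrix of exponents. That matrix has determinant $\pm n$, so we can reach a pair of loops $a\delta^y$ and $\delta^n$. The first 2-handle cancels the 1-handle.
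\end{proof}

\begin{prop}\label{tree:prop}
Let $M$ be closed with $b_1(M)=0$. Then $M$ satisfies condition (4) of Theorem \ref{main:teo} if and only if it is a tree sum of cyclic manifolds. In that case some Kirby link for $M$ is a graph link.
\end{prop}
\begin{proof}
Suppose that (4) holds. The blocks are glued along a tree because $b_1=0$. Each block other than $N_3$ is a link exterior in $S^1\times S^3$ or $S^4$. Hence $M$ is a tree sum of cyclic manifolds.

Conversely, a link exterior in a cyclic manifold is a block $M_{i_1\cdots i_k}$, with some boundary components filled by $N_1$, plus some projective planes. Connected sums are realized by blocks since $N_3\cup M_1\cong M_1\#M_1$. Two projective planes with opposite orientations form a manifold $N_1\cup N_1$. This gives (4).

We now construct the link. Each block $Z$ is the exterior, in the double of a 1-handlebody $H_Z$, of a graph link $L_Z\subset\partial H_Z$. For $M_{i_1\cdots i_k}$, take $H_Z=S^1\times D^3$ with torus knots of types $(i_j,1)$ on parallel Heegaard tori. For $N_k=F\times S^2$, take $H_Z=F\times D^2$ and $L_Z=\partial F\times\{0\}$.

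Let $H$ be the boundary connected sum of the $H_Z$. Let $L'\subset\partial H$ be obtained by taking the connected sum of two link components for each edge of the tree. Then $M'$ is a surgery on the double of $H$ along $L'$. It is therefore the double of a 2-handlebody obtained by attaching 2-handles to $H$ along $L'$, with framings of the appropriate parity. A Kirby link for this double consists of $L'$ and a meridian of each component. Its exterior is made of the exteriors of the $L_Z$ and of copies of $P\times S^1$. Each projective plane adds a split unknot.
\end{proof}

\subsection{Finite fundamental groups}
We deduce Theorem \ref{finite:teo} from Theorem \ref{main:teo}. Corollary \ref{simply:cor} is a special case.

\begin{proof}[Proof of Theorem \ref{finite:teo}]
We have $\#_2(S^1\times S^3)=N_3\cup M_1\cup M_1\cup M_1$, and the cores $x_1,x_2,x_3$ of the three copies of $M_1$ satisfy $x_1x_2x_3=1$. The manifolds in the statement are thus tree sums of cyclic manifolds, and have volume zero by Proposition \ref{tree:prop}.

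Conversely, let $M$ be a tree sum of cyclic manifolds with finite fundamental group. We argue by induction on the number of copies of $N_3$, and then on the number of pieces. If $M$ is the connected sum of two simpler tree sums we are done, because one summand is simply connected and hence standard.

Suppose that $N_3$ does not occur. By what we just said and Lemma \ref{cyclic:lemma}, we may assume that there are at least two pieces and that all gluings are along $S^2\times S^1$. Two leaves of the tree correspond to cyclic manifolds $C,C'$ with loops $\gamma,\gamma'$. The group $\pi_1(M)$ surjects onto the free product of $\pi_1(C)/\langle\gamma\rangle$ and $\pi_1(C')/\langle\gamma'\rangle$, so one of these is trivial. By Lemma \ref{absorb:lemma} that leaf is absorbed by the adjacent piece.

Suppose now that $M=N_3\cup A_1\cup A_2\cup A_3$. Each $A_i$ is the exterior of a loop $\gamma_i$ in a closed tree sum $\hat A_i$. Let $p_i\leqslant\infty$ be the order of $\gamma_i$ in $\pi_1(\hat A_i)$.

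If some $p_i$ equals 1, say $p_1$, then $A_1=\hat A_1\#(S^2\times D^2)$. Every diffeomorphism of $S^2\times S^1$ is isotopic to one that preserves the fibration into spheres \cite{Gl}. Hence $N_3\cup(S^2\times D^2)$ is a product $S^2\times S^1\times[0,1]$. So $M=\hat A_1\#(A_2\cup A_3)$ and we are done.

Otherwise, consider the triangle group $G=\langle x_1,x_2,x_3\,|\,x_i^{p_i},x_1x_2x_3\rangle$. It is not cyclic, and $x_i$ has order exactly $p_i$ in it. Thus $\pi_1(M)$ is the amalgam of $G$ with the groups $\pi_1(\hat A_i)$ along the proper subgroups $\langle x_i\rangle$. Since it is finite, $G$ is finite and $\gamma_i$ generates $\pi_1(\hat A_i)$ for each $i$. By induction each $\hat A_i$ is cyclic. By Lemma \ref{absorb:lemma}, the manifold $M$ is obtained from $\#_2(S^1\times S^3)$ by surgery along the three loops $x_i^{p_i}$ and by summing a standard manifold.
\end{proof}

\subsection{Examples}

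\begin{proof}[Proof of Proposition \ref{shadow:prop}]
Remove an open disc from each region of a shadow with $n$ vertices. What remains collapses to a graph, so it thickens to a 1-handlebody, and the discs are the cores of the 2-handles. By \cite{CT}, the exterior of this Kirby link is a union along tori of Seifert manifolds and of hyperbolic manifolds of total volume $2v_8n$.
\end{proof}

Let $\tau_c(x)=x+\langle c,x\rangle c$ denote the Dehn twist of an oriented torus along a slope $c$. Let $\Delta$ denote the geometric intersection number of two slopes. In coordinates,
$$\tau_{(p,q)}=\begin{pmatrix}1-pq&p^2\\-q^2&1+pq\end{pmatrix}.$$

\begin{proof}[Proof of Proposition \ref{K3:prop}]
The lower bound follows from Corollary \ref{simply:cor}. For the upper bound, consider
$$\phi=\tau_{(1,0)}\tau_{(0,1)}=\begin{pmatrix}0&1\\-1&1\end{pmatrix},\qquad
\phi'=\tau_{(0,1)}\tau_{(1,-2)}=\begin{pmatrix}3&1\\-7&-2\end{pmatrix},$$
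$$\psi=\tau_{(1,0)}^{10}\,\tau_{(3,-1)}^{2}\,\tau_{(2,-1)}^{4}\,\tau_{(1,-1)}^{4}=\begin{pmatrix}-9&-4\\-2&-1\end{pmatrix}.$$
We have $\phi\psi\phi'=1$. This relation defines a genus one Lefschetz fibration over $S^2$ with a section and 24 critical points. Its total space is $K3$, see \cite{Mo}.

Remove a neighborhood of the section. The part lying over a disc that contains the two critical values of $\phi$ is a 4-ball, because the two vanishing cycles meet once. The same holds for $\phi'$. Use these balls as the 0-handle and the 4-handle. The boundary of the 0-handle has an open book with monodromy $\phi$ whose pages are punctured tori. The Kirby link consists of the 20 vanishing cycles of $\psi$, which lie on pages, and of the binding and its meridian, which account for the section.

The meridian and the parallel copies contribute only Seifert pieces. What remains is the mapping torus of $\phi$ with four curves removed. In the sequence
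$$(1,0),\quad(3,-1),\quad(2,-1),\quad(1,-1),\quad\phi(1,0)=(0,-1)$$
consecutive slopes meet once. The region between two consecutive drilled pages is then obtained from one regular ideal octahedron, and is bounded by totally geodesic thrice-punctured spheres \cite[Section 4]{PPR}. The volume of the link is $4v_8$.

We turn to the second assertion. Let $X$ be the exterior of a regular fiber in $K3$. It is a 2-handlebody with $\partial X=T^3$. Let $L^*\subset T^3$ be the union of the belt circles of its 2-handles. Take a torus in $T^3$ that contains a meridian $\mu$ of the fiber and a curve $\alpha$ parallel to a simple essential curve in the fiber. We may suppose that $\mu$ and $\alpha$ meet once and miss $L^*$.

The logarithmic transform $K3_p$ of multiplicity $p$ is obtained from $X$ by attaching a 2-handle along $\gamma_p=\tau_\mu^{\pm p}(\alpha)$, followed by 3- and 4-handles. The exterior of the resulting Kirby link is that of $L^*\cup\gamma_p$ in $T^3$. Let $R$ be a thin annulus with core $\mu$, transverse to the torus. Twisting $p$ times along $R$ fixes $L^*$ and sends $\alpha$ to $\gamma_p$. So these exteriors are all Dehn fillings of the exterior of $L^*\cup\alpha\cup\partial R$, and their volumes are bounded. For odd $p\geqslant 1$ the manifolds $K3_p$ are homeomorphic to $K3$ and pairwise non-diffeomorphic \cite[Section 3.3]{GS}.
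\end{proof}

\begin{rem}\label{b1:rem}
The manifold $\mathbb{RP}^3\times S^1$ has volume zero. It is obtained from $T^2\times D^2$ by attaching one 2-handle along a curve in a torus $\alpha\times\partial D^2$, followed by 3- and 4-handles. The link exterior is the product of a punctured torus and $S^1$ with that curve removed, which is a graph manifold. However, $\mathbb{RP}^3\times S^1$ has signature zero and is not the double of a 2-handlebody \cite{KMN}, so it does not satisfy (4).
\end{rem}

\subsection{Outline of the proof of Theorem \ref{main:teo}}
The implication $(1)\Rightarrow(2)$ is obvious, and $(4)\Rightarrow(1)$ is contained in Proposition \ref{tree:prop}. Agol \cite{Ag} proved that an orientable hyperbolic 3-manifold with two cusps has volume at least $v_8$. By Dehn filling the same holds with more cusps, so $(2)\Rightarrow(3)$. It remains to show that a manifold satisfying (3) is a tree sum of cyclic manifolds.

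The exterior of the Kirby link lies both in the boundary of the 0- and 1-handles and in that of the 3- and 4-handles. Each torus in it bounds a solid torus on either side, and the two solid tori form a lens space in $M$. (In \cite{Ma} the shadow is cut in the special cases where this lens space is $S^3$ or $S^2\times S^1$.) These lens spaces decompose $M$ according to a tree.

We climb the tree from its leaves. At each step the part of $M$ already visited is described by a word in Dehn twists of the torus, whose letters may themselves be words. We simplify such words with the help of a map from a holed sphere to the modular surface.

\section{Plugs and words}\label{plugs:section}

\subsection{Plugs}
\begin{defn}
A \emph{plug} is a connected 4-manifold $W$ whose boundary is split by a torus into two solid tori, the \emph{entrance} $V$ and the \emph{exit} $U$. The \emph{reverse} $\overline W$ is obtained by exchanging them.
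\end{defn}

We \emph{attach} $W$ along a knot in the boundary of a 4-manifold by identifying $V$ with a tubular neighborhood of the knot. The boundary changes by a Dehn surgery. A \emph{composite} $WW'$ is a plug obtained by gluing the exit of $W$ to the entrance of $W'$ via any diffeomorphism. Attaching $W'$ along the core of the exit of $W$ gives the same result.

There are two \emph{basic} plugs: the \emph{trivial} plug $V\times[0,1]\cong S^1\times D^3$, and the \emph{ball} $B=D^2\times D^2$, which is a 2-handle. By \cite{LaPo}, a plug that is a 1-handlebody is basic.

If $V$ and $U$ have the same meridian, then $\partial W=S^2\times S^1$ and we define the \emph{closure} $\hat W=W\cup(S^1\times D^3)$. Suppose that a closed manifold is the union of two plugs $W$ and $W'$, with the exit of each glued to the entrance of the other. Then it is the closure of both $WW'$ and $W'W$. The factors of a closed composite may thus be permuted cyclically.

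\subsection{Words}
Let $V$ be a solid torus with meridian $\nu$. Let $T_1,\ldots,T_r$ be concentric tori in $V\times\{1\}\subset\partial(V\times[0,1])$, numbered from the outermost to the innermost, and all identified with $\partial V$. Choose a curve of slope $c_i$ on $T_i$. Attach a plug $W_i$ along it, in such a way that the meridian of its exit meets once the framing curve determined by $T_i$.

Such a surgery amounts to cutting along $T_i$ and regluing via a power of $\tau_{c_i}$. More precisely, there is an integer $q_i$ such that a curve $x$ lying just inside $T_i$ becomes isotopic to $\tau_{c_i}^{q_i}(x)$ lying just outside. We have $q_i=0$ precisely when the entrance and the exit of $W_i$ have the same meridian. The result of all the attachments is a plug with entrance $V\times\{0\}$, whose exit has meridian
$$\tau_{c_1}^{q_1}\cdots\tau_{c_r}^{q_r}(\nu).$$

We call this plug a \emph{word} of \emph{length} $r$. Its $i$-th \emph{letter} is $W_i$, with \emph{slope} $c_i$ and \emph{twist} $q_i$. The word is \emph{closed} if the meridian above equals $\nu$. A \emph{node} is a letter that is a ball; its twist is $\pm1$. Words made of nodes correspond to the horizontal decompositions of genus one of \cite{LiPa}.

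\begin{defn}
\emph{Tame} plugs are defined recursively: a tame plug is a word in which every letter is either a node or a tame plug. A letter of the second kind is \emph{long}.
\end{defn}

The recursive description is regarded as part of the data. The trivial plug is the empty word. The ball is a word with one node, attached along a longitude.

\begin{lemma}\label{tame:lemma}
Composites and reverses of tame plugs are tame. The fundamental group of a tame plug is generated by the core of its entrance, and also by the core of its exit.
\end{lemma}
\begin{proof}
To compose two words, place the second one inside the innermost torus of the first. To reverse a word, note that the core of the exit of $W_i$ is isotopic to a curve on a concentric torus of the exit of the word. Seen from that exit, the word is made of the letters $\overline W_i$, and we conclude by induction.

By induction again, no letter adds a generator to $\pi_1(V)$. Hence the torus $\partial V=\partial U$ carries the fundamental group of the plug, and so do $V$ and $U$.
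\end{proof}

\subsection{Moves}
We describe five moves on a word $w$, whose letters may be arbitrary plugs. We denote by $w'$ the word formed by the first $r-1$ letters.

\smallskip\noindent\emph{Hurwitz move.}
After attaching $W_i$, we may isotope the attaching curve of $W_{i+1}$ across $T_i$. The two letters are exchanged and their slopes change as
$$(c_i,c_{i+1})\longmapsto\big(\tau_{c_i}^{q_i}(c_{i+1}),\,c_i\big).$$
The plug $w$ is unchanged, and each letter keeps its twist. The inverse move is also allowed.

\smallskip\noindent\emph{Flattening.}
If $\Delta(c_r,\nu)=1$, the curve $c_r$ is isotopic to the core of $V$, and hence $w=w'W_r$. If $W_r$ is long, we may replace it by its own letters.

If $W_r$ is a node, it is a 2-handle attached along the core. Orient $c_r$ and $\nu$ so that its framing is $c_r+\nu$. The same 2-handle is then a node of slope $c_r+2\nu$ with the opposite twist. We call this replacement a \emph{flip}. (Compare the nodal trade of \cite{Sy}.)

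\smallskip\noindent\emph{Merging.}
Suppose that $c_i=c_{i+1}$. The framing curve of $c_i$ is a longitude of the exit of $W_i$. So, after attaching $W_i$, the curve $c_{i+1}$ is isotopic to the core of that exit. The two letters may be replaced by one letter $W_iW_{i+1}$, of twist $q_i+q_{i+1}$.

\smallskip\noindent\emph{Splitting.}
Suppose that $c_r=\nu$. Then $c_r$ is an unknot, and the torus gives it the framing of a spanning disc. Attaching $W_r$ is a boundary connected sum with $D^4\cup W_r$, whose boundary is $S^3$. Therefore $w=w'\#C$, where $C=D^4\cup W_r\cup D^4$ is the closure of a composite $BW_rB$. If $W_r$ is a node then $C=\pm\CP^2$.

\smallskip\noindent\emph{Deleting.}
Suppose that $q_i=0$. Removing the $i$-th letter is the same as replacing $W_i$ with the trivial plug. Hence $w$ is a circle sum of the shorter word and of the closure $\hat W_i$, where the loop in $\hat W_i$ is the core of the entrance of $W_i$.

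\section{Products of Dehn twists}\label{hurwitz:section}

The following lemma is the combinatorial core of the proof. Products of positive twists were studied by Livn\'e and Moishezon \cite{Mo}, and via charts in \cite{KMMW}. Here we need arbitrary exponents of both signs. Our argument uses patterns in the manner of Dunwoody \cite{Du}.

\begin{lemma}\label{hurwitz:lemma}
Suppose that $\tau_{c_1}^{q_1}\cdots\tau_{c_r}^{q_r}$ fixes a slope $\nu$, with $r\geqslant1$ and all $q_i\neq0$. After some Hurwitz moves, one of the following holds:
\begin{enumerate}
\item[(i)] $c_r=\nu$;
\item[(ii)] $c_i=c_{i+1}$ and $q_iq_{i+1}<0$ for some $i$;
\item[(iii)] $\Delta(c_r,\nu)=1$, and all the $q_i$ have the same sign.
\end{enumerate}
\end{lemma}
\begin{proof}
The stabilizer of $\nu$ in ${\rm PSL}_2(\Z)$ is generated by $\tau_\nu$. Setting $c_0=\nu$, we get a relation
$$\tau_{c_0}^{q_0}\tau_{c_1}^{q_1}\cdots\tau_{c_r}^{q_r}=1$$
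in ${\rm PSL}_2(\Z)$, for some integer $q_0$ which may be zero.

Let $\Sigma$ be a sphere with holes $\partial_0,\ldots,\partial_r$. The relation defines a representation of $\pi_1(\Sigma)$. Label the boundary lines of the universal cover $\widetilde\Sigma$ equivariantly by slopes, giving the label $c_i$ to the line preserved by the $i$-th standard generator. The \emph{sign} of $\partial_i$ is that of $q_i$. For a proper arc $\alpha\subset\Sigma$, let $\Delta(\alpha)$ be the intersection number of the labels at the two ends of a lift.

Hurwitz moves act transitively on the systems of standard arcs based on $\partial_0$. Any embedded arc from $\partial_0$ to another hole can be made the last arc of such a system. Any embedded arc between two distinct holes other than $\partial_0$ can be made the standard arc between two consecutive holes. We may therefore assume the following, since otherwise (i) or (ii) holds.
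\begin{itemize}
\item[$(*)$] No embedded arc with $\Delta=0$ joins $\partial_0$ to another hole, or joins two holes of opposite signs.
\end{itemize}
We must show that all holes have the same sign, and that some embedded arc with $\Delta=1$ joins $\partial_0$ to another hole.

\smallskip\noindent\emph{Patterns.}
Consider the Farey tessellation, whose vertices are the slopes. A \emph{pattern} is a properly embedded compact 1-manifold $C\subset\Sigma$, with an equivariant labelling of the components of $\widetilde\Sigma\setminus\widetilde C$ by Farey triangles, such that:
\begin{itemize}
\item the triangles on the two sides of a component of $\widetilde C$ are adjacent, and their common edge labels that component;
\item the triangles met along a boundary line with label $c$ have $c$ as a vertex and turn monotonically around it.
\end{itemize}
The hole $\partial_i$ then contains $|q_i|$ points of $C$, and its sign gives the direction of turning.

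Patterns exist. Map each boundary line monotonically and equivariantly to the tree dual to the tessellation; if $q_0=0$, the lines over $\partial_0$ are sent to vertices. Since the tree is contractible, this extends to an equivariant map on $\widetilde\Sigma$, which we may take transverse to the midpoints of the edges. Their preimage gives a pattern. Choose a pattern with the least number of closed components.

Let $\alpha$ be an arc of $C$, with a lift labelled by the edge $e$. Both ends of the lift are labelled by endpoints of $e$. The boundary orientation crosses $\alpha$ in opposite directions at its two ends. Moreover, crossing $e$ in a given direction turns clockwise around one endpoint of $e$ and counterclockwise around the other. Hence the two ends have the same label precisely when they lie on holes of opposite signs. This is excluded by $(*)$. So every arc of $C$ has $\Delta=1$ and joins holes of the same sign.

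\smallskip\noindent\emph{Polygons.}
Cut $\Sigma$ along $C$ and let $R$ be one of the resulting regions. A boundary component of $R$ is a closed curve of $C$, or the hole $\partial_0$ if $q_0=0$, or a \emph{polygon}. A polygon alternates arcs of $C$, its \emph{sides}, with subarcs of $\partial\Sigma$, its \emph{corners}.

Lift $R$ to a region labelled by a triangle $t$. Along a lifted polygon, the corners are labelled by vertices of $t$ and the sides by edges of $t$. Consecutive sides have distinct labels by monotonicity, and consecutive corners have distinct labels by the previous paragraph. The labels thus run around $t$, and all its vertices and edges occur.

Suppose that $R$ has a polygon $b$ and another boundary component $b'$. Take an embedded arc in $R$ from a point of $b'$ to $b$, and drag its endpoint along $b$. We obtain the following.
\begin{itemize}
\item[$(**)$] Any point of $b'$ can be joined to $b$ by an embedded arc in $R$ whose lift ends on any prescribed vertex or edge of $t$.
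\end{itemize}

\smallskip\noindent\emph{Conclusion.}
The pattern contains arcs because $q_1\neq0$. If it also contains a closed curve, some region is bounded by both a polygon $b$ and a closed curve $b'$. By $(**)$ we can join $b'$ to a side of $b$ with the same label, and take the band sum. The regions joined by a lift of the band are labelled by the same triangle. We get a pattern with fewer closed components, a contradiction. So $C$ consists of arcs.

If $q_0=0$, the region adjacent to $\partial_0$ has a polygon, and $\nu$ is a vertex of its triangle. Then $(**)$ contradicts $(*)$. So $q_0\neq0$.

In each component of the graph $G=C\cup\partial\Sigma$ all the holes have the same sign. If two distinct components are adjacent to a common region, $(**)$ joins them by an embedded arc with $\Delta=0$. By $(*)$ they have the same sign. Since $\Sigma$ is connected, all holes have the same sign.

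Finally, suppose that no arc of $C$ joins $\partial_0$ to another hole. The component of $G$ containing $\partial_0$ then contains no other hole, and shares a region with another component. Again $(**)$ contradicts $(*)$. So there is such an arc, and it has $\Delta=1$.
\end{proof}

\section{Closed words}\label{closed:section}

In this section every letter of a word is a node or a long letter, with at most one exception. The exceptional letter is an arbitrary plug and is called \emph{marked}. The \emph{size} of a word is the triple
$$(\text{number of long letters},\ \text{number of nodes},\ \text{length}),$$
ordered lexicographically. The first two entries count letters at all depths of the recursion. The marked letter contributes only to the length. Hurwitz moves and flips preserve the size. They also preserve the pair formed by the closure and the marked plug.

\begin{lemma}\label{reduce:lemma}
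After Hurwitz moves and flips, a non-empty closed word satisfies one of the following:
\begin{enumerate}
\item[(a)] some letter has twist zero;
\item[(b)] $c_r=\nu$;
\item[(c)] two consecutive letters have the same slope and twists of opposite signs;
\item[(d)] $\Delta(c_r,\nu)=1$ and the last letter is not a node.
\end{enumerate}
\end{lemma}
\begin{proof}
If (a) fails we apply Lemma \ref{hurwitz:lemma}. We are done unless all twists have the same sign and the last letter is a node with $\Delta(c_r,\nu)=1$. In that case $r\geqslant2$, because the word is closed. Flip the node. Both signs now occur, so a second application of Lemma \ref{hurwitz:lemma} gives (b) or (c).
\end{proof}

\begin{prop}\label{closed:prop}
The closure of a closed tame word is cyclic.
\end{prop}
\begin{proof}
We use induction on the size of the word $w$. The empty word gives $S^1\times S^3$. Otherwise we show, in each case of Lemma \ref{reduce:lemma}, that $\hat w$ is obtained by elementary operations from the closure of a closed word of smaller size.

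(a) The letter $W_i$ of twist zero is long, and we delete it. The word $W_i$ has fewer long letters than $w$, so $\hat W_i$ is cyclic. Its fundamental group is generated by the core of its entrance, by Lemma \ref{tame:lemma}. By Lemma \ref{absorb:lemma}, the circle sum with $\hat W_i$ is a sequence of elementary operations.

(b) We split off a summand $C$. If the last letter is a node, then $C=\pm\CP^2$. If it is long, $C$ is the closure of the word $BW_rB$, which has fewer long letters than $w$. So $C$ is cyclic. It is simply connected by Lemma \ref{tame:lemma}, and hence standard.

(c) We merge the two letters. If at least one is long, we get one long letter. The first two entries of the size do not increase, and the length decreases. If both are nodes, we get a letter of twist zero whose closure is the union of two balls, that is $S^4$. We delete it. A circle sum with $S^4$ is a surgery, and the new word has the same long letters and fewer nodes.

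(d) We flatten the last letter. The number of long letters decreases.
\end{proof}

We need a version of this result for a word with a marked letter.

\begin{defn}
A plug is \emph{good} if it is a connected sum or a circle sum of a tame plug and a cyclic manifold $C$, and the part coming from $C$ carries its fundamental group.
\end{defn}

A tame plug is good, since it is the circle sum of itself and $S^1\times S^3$ along the cores. By Lemma \ref{tame:lemma}, goodness is preserved by reversal and by composition with tame plugs. It is also preserved by elementary operations, because these can be moved into the part coming from $C$.

\begin{prop}\label{marked:prop}
Let $w$ be a closed word with a marked letter $W_*$. The complement $K$ of the interior of $W_*$ in $\hat w$ is a good plug.
\end{prop}
\begin{proof}
We use induction on the size, and apply Lemma \ref{reduce:lemma}. Suppose first that the letters involved are not marked. The proof of Proposition \ref{closed:prop} then shows that $K$ is obtained by elementary operations from the analogous plug of a smaller word, and we are done. Suppose now that $W_*$ is involved.

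(a) The word obtained by deleting $W_*$ is closed and tame, so its closure $C$ is cyclic. The plug $K$ is the exterior of a loop in $C$. It is thus a circle sum of the trivial plug and $C$.

(b) By splitting, $\hat w$ is the connected sum of the cyclic manifold $\hat w'$ and the closure of $BW_*B$. Hence $K=BB\,\#\,\hat w'$, and $BB$ is tame and simply connected.

(c) Merge $W_*$ with the adjacent letter $W$, and mark the composite. The size decreases, so the complement $K'$ of the new marked letter is good. The plug $K$ is a composite of $K'$ and the tame plug $W$.

(d) We have $w=w'W_*$, so $K=w'$ is tame.
\end{proof}

\section{Proof of the theorem}\label{proof:section}

Let $M$ satisfy condition (3) of Theorem \ref{main:teo}, with $b_1(M)=0$. By Proposition \ref{tree:prop} it suffices to prove that $M$ is a tree sum of cyclic manifolds.

Let $H$ be the union of the 0- and 1-handles, and $H'$ that of the 3- and 4-handles. Both are 1-handlebodies. The exterior $E$ of the Kirby link lies in both boundaries, and $M$ is the union of $H\cup_EH'$ and the 2-handles.

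\subsection{Cutting along lens spaces}
The first half of the following lemma is used in \cite{Ma}.

\begin{lemma}\label{cut:lemma}
A sphere (respectively, a torus) in the boundary of a 1-handlebody $H$ bounds a properly embedded 3-disc (respectively, solid torus) which cuts $H$ into a possibly disconnected 1-handlebody.
\end{lemma}
\begin{proof}
Surgery on $\partial H$ along a sphere gives the boundary of a 1-handlebody, by the uniqueness of prime decompositions. Adding a 1-handle, we get a 1-handlebody with boundary $\partial H$ in which the sphere bounds the cocore. By \cite{LaPo} this 1-handlebody is $H$.

A torus $T$ has a compressing disc $D$, because $\pi_1(\partial H)$ is free. Let $N=D\times[-1,1]$ be a neighborhood of $D$, meeting $T$ in $\partial D\times[-1,1]$. Compressing $T$ gives a sphere, which bounds a 3-disc $D^3$ as above. Then $D^3\cup N$ is a solid torus bounded by $T$. Make it proper by pushing the interior of $N$ into $H$.

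Compare the cut along this solid torus with the cut along $D^3$. The 4-ball swept by $N$ is removed from a collar on one side, and is attached to the other side as a 1-handle. So the result is still a 1-handlebody.
\end{proof}

A sphere in $E$ bounds 3-discs in $H$ and in $H'$. Their union is a 3-sphere in $M$, which separates since $b_1(M)=0$. This writes $M$ as a connected sum, and $E$ as the connected sum of the corresponding link exteriors. We may therefore suppose that $E$ is irreducible. If $E$ is closed then $M=S^4$, so we also suppose that there is at least one 2-handle.

By (3), a family of disjoint tori cuts $E$ into solid tori, copies of $P\times S^1$, and one-cusped hyperbolic manifolds. Apply Lemma \ref{cut:lemma} to these tori one at a time. Each torus $T$ of the family then bounds solid tori $V_T\subset H$ and $U_T\subset H'$, disjoint from those of the other tori. If $T$ is a component of $\partial E$, let $V_T$ and $U_T$ be the two halves of the boundary of the corresponding 2-handle.

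The hypersurfaces $V_T\cup U_T$ cut $M$ into the 2-handles and one manifold
$$Z_Q=H_Q\cup_QH'_Q$$
for each piece $Q$ of $E$. Here $H_Q$ and $H'_Q$ are 1-handlebodies. Their boundaries are the Dehn fillings of $Q$ by the solid tori $V_T$ and $U_T$, respectively. Since $b_1(M)=0$, these manifolds are glued along a tree.

\subsection{The pieces}
\begin{lemma}\label{leaf:lemma}
If $\partial Q$ is connected, then $Z_Q$ is a good plug.
\end{lemma}
\begin{proof}
If $Q$ is a solid torus, $H_Q$ and $H_Q'$ are basic plugs, and $Z_Q$ is their composite.

Let $Q$ be hyperbolic, and let $m,m'$ be the two filling slopes. The group $H_1(M)$ surjects onto $H_1(Z_Q,\partial Z_Q)\cong H_1(Q)/{\rm im}\,H_1(\partial Q)$, which has rank $b_1(Q)-1$. Hence $b_1(Q)=1$, and each of the two fillings is $S^3$ or $S^2\times S^1$.

If both are $S^2\times S^1$, then $m=m'$ for homological reasons. Otherwise $Q$ is the exterior of a non-trivial knot in $S^3$. No non-trivial surgery on such a knot gives $S^3$, by Gordon and Luecke \cite{GL}, or $S^2\times S^1$, by Gabai \cite{Ga}. So again $m=m'$.

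By \cite{LaPo}, the manifold $Z_Q$ is then the exterior of a loop in the double of $H_Q$, which is $S^4$ or $S^1\times S^3$. It is thus a circle sum of the trivial plug and a cyclic manifold.
\end{proof}

Let now $Q=P\times S^1$, with boundary tori $T_1,T_2,T_3$ and fiber $f$. We write $V_j,U_j$ for the solid tori bounded by $T_j$. Such a solid torus is \emph{integral} if its meridian meets $f$ once. Filling $T_j$ with an integral solid torus turns $Q$ into $T^2\times[0,1]$.

In $\partial H_Q$, either some $V_j$ is integral or all three meridians equal $f$. Indeed, suppose that no $V_j$ is integral. If no meridian is $f$, the filling is a Seifert manifold over $S^2$ with three singular fibers, which does not bound a 1-handlebody. If one meridian is $f$, the filling is the connected sum of two lens spaces whose orders are the intersection numbers of the other two meridians with $f$. These numbers must then be zero.

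When all three meridians equal $f$, we have $H_Q=P\times D^2$ by \cite{LaPo}. The same alternative holds for $H'_Q$. If the second possibility occurs for both, then $Z_Q=N_3$.

\begin{lemma}\label{pants:lemma}
Suppose that some $V_j$ or $U_j$ is integral. If two boundary components of $Z_Q$ are filled with tame plugs, the result is a good plug.
\end{lemma}
\begin{proof}
Fill all three boundary components with plugs $W_j$, with entrance $V_j$ and exit $U_j$, and let $X$ be the resulting closed manifold. Two of the plugs are tame. We must show that the complement of the third is good. Up to renumbering the tori and exchanging $H_Q$ with $H_Q'$, there are three cases.

\smallskip\noindent\emph{Case 1: $V_1$ and $U_2$ are integral.}
The manifold $Q\cup V_1\cup V_2$ is a solid torus with the same core as $V_2$, and $H_Q$ is a basic plug going from $V_3$ to it. After attaching $W_2$ it becomes the solid torus $Q\cup V_1\cup U_2$, which has the same core as $V_1$. After attaching $W_1$ it becomes $Q\cup U_1\cup U_2$, and $H'_Q$ is a basic plug going from there to $U_3$. So $X$ is the closure of
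$$H_Q\,W_2\,W_1\,H_Q'\,\overline W_3 .$$
The complement of any $W_j$ is a composite of the other four factors, and is tame when they are.

\smallskip\noindent\emph{Case 2: $V_1$ and $U_1$ are integral.}
The manifold $Q\cup V_1\cup V_2$ is a solid torus as before. The core of $V_1$ lies on a concentric torus, which gives it the framing $f$. Since $U_1$ is integral, $W_1$ is a letter. Denote by $[W_1]$ the word with that single letter. Then $X$ is the closure of
$$H_Q\,[W_1]\,W_2\,H_Q'\,\overline W_3 .$$
If $W_1$ is one of the two tame plugs, we conclude as in Case 1. Otherwise this composite is a closed word with marked letter $W_1$, and Proposition \ref{marked:prop} applies.

\smallskip\noindent\emph{Case 3: $H_Q=P\times D^2$ and $U_1$ is integral.}
Here $V_1\cup U_1=S^3$. Let $X_0$ be obtained from $X$ by replacing $W_1$ with a ball. Then $X=X_0\#X_1$, where $X_1$ is the closure of $W_1B$.

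The ball is a 2-handle attached to $P\times D^2$ along a boundary curve of $P$, framed by a section. It turns $H_Q$ into the product of an annulus and $D^2$, which is a trivial plug from $V_3$ to $Q\cup U_1\cup V_2$. So $X_0$ is the closure of $W_2H'_Q\overline W_3$.

If $W_2$ and $W_3$ are tame, $X_0$ is cyclic by Proposition \ref{closed:prop}. The complement of $W_1$ is then $B\#X_0$, which is good. Otherwise $W_1$ is tame, so $X_1$ is cyclic and simply connected, hence standard. The complement of the third plug is then the connected sum of a tame plug and a standard manifold, which is good.
\end{proof}

\subsection{Climbing the tree}
Choose a 2-handle as the root of the tree. The part of $M$ separated from the root by a hypersurface $V_T\cup U_T$ is a plug, which we call a \emph{branch}.

\begin{prop}\label{branch:prop}
Every branch is a tree sum of one tame plug, whose boundary is that of the branch, and some cyclic manifolds.
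\end{prop}
\begin{proof}
We use induction on the number of pieces in the branch $K$. If there is only one, it is a 2-handle or is covered by Lemma \ref{leaf:lemma}.

Otherwise $K=Z_Q\cup K_1\cup K_2$, where $Q=P\times S^1$ and $K_1,K_2$ are smaller branches. Each $K_i$ is a tree sum of a tame plug $W_i$ and some cyclic manifolds. Set $K_0=Z_Q\cup W_1\cup W_2$. Then $K$ is obtained from $K_0$ by removing some balls and neighborhoods of loops, and gluing in the remaining pieces of the two tree sums.

Suppose that Lemma \ref{pants:lemma} applies. Then $K_0$ is a sum of a tame plug and a cyclic manifold $C$, and the part coming from $C$ carries $\pi_1(K_0)$. Isotope the balls and the loops into that part. This displays $K$ as a tree sum of the required kind.

In the remaining case $Z_Q=N_3$. The words $W_1$ and $W_2$ are closed, so by Proposition \ref{closed:prop} they are exteriors of loops in cyclic manifolds. A collar of $\partial K$ is the exterior of the core in a trivial plug. Again $K$ is a tree sum of the required kind.
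\end{proof}

Apply Proposition \ref{branch:prop} to the complement of the root, and let $W$ be its tame plug. The union of $W$ and the root is the closure of the tame word $WB$, which is cyclic by Proposition \ref{closed:prop}. Therefore $M$ is a tree sum of cyclic manifolds. This proves $(3)\Rightarrow(4)$ and completes the proof of Theorem \ref{main:teo}.\qed

\end{document}
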